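\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.0in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
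\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\inv}{inv}

\title{On the necessity of Euler factors in tame norm relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be an $\ell$-adic Galois representation with absolutely irreducible reduction. We determine which local factors can occur in tame norm relations between Selmer classes for $T$, with no assumption on how the classes are constructed. Under mild hypotheses, a non-zero family with prescribed local factors $Q_p$ exists if and only if $Q_p$ is divisible by the Euler factor modulo $p-1$ for all but finitely many $p$. For a given Euler system we also compute, away from finitely many primes, the ideal of all operators which carry it into norms. This gives a construction-free form of Loeffler's optimality conjecture, which applies in particular to the Asai-Flach Euler system.
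\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main results}

An Euler system is a family of cohomology classes whose norms are related by Euler factors. In this paper we show that these factors are forced by Galois cohomology, whatever the origin of the classes.

Our starting point is a conjecture of Loeffler about the recipe of \cite{LSZ}, which attaches motivic classes to integral test data. It predicts that every local factor at $p$ produced by the recipe is a multiple of the Euler factor modulo $p-1$. Groutides proved this for Rankin-Selberg classes \cite{GroRS} and for Asai-Flach classes \cite{GroAs}, and expects the same for $\mathrm{GSp}_4$, $\mathrm{GSp}_4\times\GL_2$ and $\mathrm{GU}(2,1)$. His proofs take place in Hecke modules of test data. They therefore leave open whether classes from some other source could satisfy better norm relations. We answer this question for a general Galois representation.

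We first state the results over $\Q$ and in rank one. Let $\ell$ be an odd prime, and $\cO$ the ring of integers of a finite extension of $\Q_\ell$, with uniformizer $\varpi$. Let $T$ be a stable $\cO$-lattice in a $d$-dimensional representation $V$ of $G_\Q$, de Rham at $\ell$ and unramified outside a finite set $S\ni\ell$. Put $\bar T=T/\varpi T$, and assume:
\begin{enumerate}
\item[(H1)] $\bar T$ is absolutely irreducible.
\item[(H2)] Some $\tau\in G_{\Q(\mu_\ell)}$ does not have the eigenvalue $1$ on $\bar T$.
\end{enumerate}
Assume also that $\dim V^{-}-\dim\mathrm{Fil}^0D_{\mathrm{dR}}(V)=1$, where $V^-$ is the $(-1)$-eigenspace of complex conjugation. This is the range in which one expects a motivic Euler system of rank one; compare \cite{LZ}.

For $n$ square-free and prime to $S$, let $\Q(n)$ be the maximal $\ell$-extension of $\Q$ in $\Q(\mu_n)$. Let $H(n)\subseteq H^1(\Q(n),T)$ consist of the classes which are unramified outside $S$ and $n$, and lie in the Bloch-Kato subspace $H^1_g$ above $\ell$. The last condition holds for every motivic class \cite[Theorem B]{NN}. Suppose we are given $Q_p\in\cO[[X-1]]$ for each $p\notin S$, for instance a Laurent polynomial. A \emph{family with local factors} $(Q_p)$ is a collection $\mathbf c=(c_n)$ with $c_n\in H(n)$ and
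$$\cores^{\Q(np)}_{\Q(n)}(c_{np})=Q_p(\sigma_p^{-1})\cdot c_n,$$
where $\sigma_p$ is the arithmetic Frobenius. It is an \emph{Euler system} if each $Q_p$ is the Euler factor
$$P_p(X):=\det\left(1-X\Fr_p^{-1}\mid \Hom(T,\cO(1))\right).$$
We call $(Q_p)$ \emph{non-degenerate} if, outside a set of density zero, $Q_p(1)$ is a unit for all primes $p\equiv1\bmod\ell$ for which $P_p(1)$ is a unit. In other words, the $Q_p$ are no worse than the Euler factors where those are invertible. Our first result is a converse theorem for Euler systems.

\begin{theorem}[Theorem \ref{thm converse}]\label{intro A}
Let $(Q_p)$ be non-degenerate. There is a non-zero family with local factors $(Q_p)$ if and only if
$$Q_p\in\left\langle p-1,P_p(X)\right\rangle\subseteq\cO[[X-1]]\qquad\text{for all but finitely many }p.$$
\end{theorem}

For example, if the local factors of such a family are polynomials with constant term $1$, they have degree at least $d$ at all but finitely many primes which split completely in $\Q(\bar T,\mu_\ell)$. Some non-degeneracy is needed here: any $c_1$, together with $c_n=0$ for $n>1$, is a family with local factors $1-X$.

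Our second result says that a given family cannot be improved by any choice of classes at higher level. For $m$ square-free, let $\fI_m(\mathbf c)$ be the ideal of all $F\in\cO[[X_p-1:p|m]]$ such that
$$F\left((\sigma_p^{-1})_{p|m}\right)\cdot c_n\in\cores^{\Q(nm)}_{\Q(n)}H(nm)\qquad\text{for every $n$ prime to $m$}.$$

\begin{theorem}[Theorem \ref{thm optimal}]\label{intro B}
Let $\mathbf c$ be a family with non-degenerate local factors, and suppose that $c_{n}\notin\varpi H(n)$ for some $n$. Then:
\begin{enumerate}
\item For all $m$ prime to a certain finite set $S_0$, we have
$$\fI_m(\mathbf c)\subseteq\prod_{p|m}\left\langle p-1,P_p(X_p)\right\rangle,$$
with equality if $\mathbf c$ is an Euler system. If $n=1$, we may take $S_0=\emptyset$.
\item The containment fails for fewer than $[\Q(n):\Q]$ prime values of $m$ not dividing $n$.
\end{enumerate}
\end{theorem}

Every non-zero family satisfies the indivisibility condition after rescaling, so no main conjecture or vanishing of a $\mu$-invariant is being assumed. In the body of the paper we prove both theorems over any number field of class number prime to $\ell$, for general local conditions above $\ell$ (including no condition), and for families of any core rank $r\geq1$. They thus apply to all the examples above, whenever (H1) and (H2) hold. In the Asai case we obtain the following.

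\begin{theorem}[Theorem \ref{thm asai}]\label{intro C}
Let $\mathbf f$ be a Hilbert cuspidal eigenform over a real quadratic field, of paritious weight $(k_1,k_2)$, and let $0\leq j\leq\min(k_1,k_2)-2$. Suppose that $\ell\geq5$ and that $\mathbf f$ satisfies the big image condition \textup{(BI)} of Section \ref{sec asai}. Then Theorems \ref{intro A} and \ref{intro B} hold for $V=(\rho_{\mathbf f}^{\mathrm{As}})^\vee(-j)$. In particular, if the Asai-Flach Euler system $\mathbf{AF}$ is non-zero, and is scaled so as not to be divisible by $\varpi$, then
$$\fI_m(\mathbf{AF})=\prod_{p|m}\left\langle p-1,P_p^{\mathrm{As}}(\mathbf f,p^{-1-j}X_p)\right\rangle$$
for all $m$ prime to a finite set.
\end{theorem}

No condition on the splitting of $\ell$, or on the slope of $\mathbf f$, is required. Theorem \ref{intro C} does not contain \cite[Theorem 2(1)]{GroAs}, which holds at every unramified $p$ and in the abstract Hecke algebra. That result concerns the classes of the recipe, whereas ours allows every geometric class.

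There is a local reason to expect such statements. The norm from $\Q(np)$ of a class unramified at $p$ is locally divisible by $p-1$, and $P_p(\sigma_p^{-1})$ kills unramified cohomology modulo $p-1$ by Cayley-Hamilton. However, this obstruction sees only the minimal polynomial of Frobenius, and combining it with Chebotarev's theorem gives only density statements. Our argument is global. We patch along auxiliary primes with invertible Euler factor, and show that the patched $H^2$ can be made to vanish in codimension one, apart from local contributions. Every patched class is then a combination of determinants, and the norms of determinants are divisible by Euler factors. If $p$ is exceptional, it follows that the patched family vanishes modulo $\varpi$ along the divisor $\sigma_p=1$. Only boundedly many such divisors can occur.

The construction of Euler systems from determinants is due to Burns-Sano \cite{BS}, and the freedom to change local factors modulo $p-1$ to Rubin \cite[\S9.6]{Rubin}. Bullach-Burns \cite{BB} and Sakamoto-Kurihara \cite{SK} compare arbitrary Euler systems with determinantal ones, and Cai-Fan-Lai \cite{CFL} construct test data uniformly. In these works the Euler factors are prescribed in advance.

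Closest in method is the work of Xu \cite{Xu}, who identifies the norms from auxiliary tame extensions with a determinant lattice. We use his method of computing a Bockstein map by evaluating a cochain on commutators. As he explains in \S1.5 and \S1.7 of \textit{op.cit.}, it originates in a preprint of OpenAI on the Birch-Swinnerton-Dyer formula, where tame primes are patched by ultrafilters, and in work of Fan and Wan. Xu localizes the cyclotomic Iwasawa algebra at $(\varpi)$, which makes all Euler factors invertible. To detect them we need every height one prime of a ring in several tame variables. For earlier uses of ultrafilters see \cite{Scholze,Sweeting}, and for towers of primes with invertible Euler factor see \cite{KN}.

\tableofcontents

\section{Some general notation}\label{sec notation}

Fix an odd prime $\ell$, and a finite extension $L/\Q_\ell$ with ring of integers $\cO$, uniformizer $\varpi$ and residue field $k$. Put $\Lambda=\cO[[X-1]]$. Let $K$ be a number field whose class number $h_K$ is prime to $\ell$. Let $T$ be a free $\cO$-module of rank $d$ with a continuous $G_K$-action, unramified outside a finite set $S$ which contains the places above $\ell\infty$. Put $V=T\otimes L$ and $T^*=\Hom(T,\cO(1))$, and define $P_\fp$ for $\fp\notin S$ as in the introduction. We write $G_\Sigma$ for the Galois group of the maximal extension of $K$ unramified outside $\Sigma$. Finite modules over profinite rings are always discrete. We use local and global duality as in \cite{NSW}.

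We assume (H1) and (H2), with $K$ in place of $\Q$. Replacing $\tau$ by its prime-to-$\ell$ part, which has the same eigenvalues on $\bar T$, we may assume that $\tau$ has pro-order prime to $\ell$. It then acts trivially on every Galois pro-$\ell$ extension of $K$ or of $K(\mu_\ell)$. Note that $\tau-1$ is invertible on both $\bar T$ and $\bar T^*$.

For $\fp\notin S$, let $K(\fp)$ be the maximal $\ell$-extension of $K$ in the ray class field modulo $\fp$. It is totally ramified at $\fp$, and its Galois group $G_\fp$ is the $\ell$-part of $(\cO_K/\fp)^\times/\cO_K^\times$. We write $e_\fp$ for the order of $G_\fp$, $g_\fp$ for a generator, and $N_\fp$ for the sum of its elements. For $K=\Q$, the number $e_p$ is the $\ell$-part of $p-1$. Let $\sZ$ be the set of square-free ideals prime to $S$. For $\fn\in\sZ$ we have the compositum $K(\fn)$, with group $G_\fn=\prod_{\fp|\fn}G_\fp$, and we define $e_\fn$ and $N_\fn$ multiplicatively.

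Put $\Gamma=\prod_{\fp\notin S}G_\fp$, and write $g\mapsto[g]$ for the map $G_K\to\Gamma$. For each finite place $v$ we fix an arithmetic Frobenius $\Fr_v\in G_{K_v}$, acting trivially on $K(v)$ if $v\notin S$. We set
$$\sigma_v=[\Fr_v],\qquad\cP_\fp=P_\fp(\sigma_\fp^{-1}),\qquad\sQ=\{\fq\notin S\mid e_\fq>1,\ P_\fq(1)\in\cO^\times\}.$$
For an $\cO[[\Gamma]]$-module $M$, let $T_M$ be $T\otimes M$ with $g$ acting as $g\otimes[g]^{-1}$, and let $T_M^*$ be $T^*\otimes M$ with $g$ acting as $g\otimes[g]$. By Shapiro's lemma $H^1(K(\fn),T)=H^1(K,T_{\cO[G_\fn]})$, and corestriction is induced by the projection of group rings.

For $v|\ell$, let $K_{v,j}/K_v$ be unramified of degree $\ell^j$, and put
$$\bH_v=\varprojlim_jH^1(K_{v,j},T^*)=H^1(K_v,T^*\otimes\Lambda).$$
Here $G_{K_v}$ acts on $\Lambda$ by the unramified character $\Fr_v\mapsto X^{-1}$. Through $X\mapsto\sigma_v^{-1}$, cup product with $\lambda\in\bH_v$ gives a map
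$$\langle-,\lambda\rangle_v:H^1(K_v,T_M)\longrightarrow H^2(K_v,M(1))=M,$$
natural in the finite $\cO[[\Gamma]]$-module $M$.

\begin{defn}
A \emph{local condition} is a collection of $\Lambda$-submodules $\cL_v\subseteq\bH_v$, for $v|\ell$, such that $\bH_v/\cL_v$ has no $\varpi$-torsion. Writing $r_v=\mathrm{rank}_\Lambda\cL_v$, its \emph{core rank} is
$$r=\sum_{v|\infty}\dim_LH^0(K_v,V^*)-\sum_{v|\ell}r_v.$$
We let $H(\fn)\subseteq H^1(K(\fn),T)$ consist of the classes which are unramified outside $S$ and $\fn$, and which at each place $w|v|\ell$ are orthogonal to the image of $\cL_v$ in $H^1(K(\fn)_w,T^*)$.
\end{defn}

Under Shapiro's lemma, the last requirement says that $\langle x,\lambda\rangle_v=0$ in $\cO[G_\fn]$ for all $\lambda\in\cL_v$. From now on we fix a local condition with $r\geq1$. Since $H^0(K,\bar T)=0$, the module $H(\fn)$ is finite free over $\cO$. Let
$$\cH(\fn)=\left\{c\in L\otimes\textstyle\bigwedge^r_{\cO[G_\fn]}H(\fn)\ \middle|\ (f_1\wedge\dots\wedge f_r)(c)\in\cO[G_\fn]\text{ for all }f_i\in\Hom_{\cO[G_\fn]}(H(\fn),\cO[G_\fn])\right\}$$
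be Rubin's lattice. For $r=1$ it is $H(\fn)$. We write $\cores$ for the map induced by corestriction on the ambient spaces $\bigwedge^r_{L[G_\fn]}H^1(K(\fn),V)$.

\begin{defn}
Let $Q_\fp\in\Lambda$ for $\fp\notin S$. A \emph{family with local factors} $(Q_\fp)$ is a collection $\mathbf c=(c_\fn)_{\fn\in\sZ}$ with $c_\fn\in\cH(\fn)$ and $\cores(c_{\fn\fp})=Q_\fp(\sigma_\fp^{-1})c_\fn$. The local factors are \emph{non-degenerate} if $Q_\fq(1)\in\cO^\times$ for all $\fq\in\sQ$ outside a set of density zero. For $\fm\in\sZ$ we define two ideals of $\Lambda_\fm=\cO[[X_\fp-1:\fp|\fm]]$ by
\begin{align*}
\fI_\fm(\mathbf c)&=\left\{F\ \middle|\ F\left((\sigma_\fp^{-1})_{\fp|\fm}\right)c_\fn\in\cores\cH(\fn\fm)\text{ for all $\fn\in\sZ$ prime to }\fm\right\},\\
\fJ_\fm&=\prod_{\fp|\fm}\left\langle e_\fp,P_\fp(X_\fp)\right\rangle.
\end{align*}
\end{defn}

\section{Local theory}

\subsection{Annihilators}
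For $v|\ell$, the complex $R\Gamma(K_v,T^*\otimes\Lambda)$ is perfect and commutes with change of coefficients \cite[Proposition 1.6.5]{FK}. We have $H^0(K_v,T^*\otimes\Lambda/\varpi)=0$, because $\Fr_v-1$ has non-zero determinant there. Hence $\bH_v$ is finitely generated and has no $\varpi$-torsion; in particular $\cL_v=0$ is allowed. The localization $\cL_{v,(\varpi)}$ is a direct summand of the free $\Lambda_{(\varpi)}$-module $\bH_{v,(\varpi)}$. We fix $\lambda_{v,1},\dots,\lambda_{v,r_v}\in\cL_v$ forming a basis of it.

\begin{lem}\label{lem annihilator}
For every finite place $v$ there is $C_v\in\Lambda\setminus\varpi\Lambda$ with the following property. For every finite $\cO[[\Gamma]]$-algebra $B$, the element $\cC_v=C_v(\sigma_v^{-1})$ kills $H^2(K_v,T_B)$, and if $v|\ell$ it kills the kernel of
$$B^{r_v}\longrightarrow H^1(K_v,T_B^*),\qquad(b_j)\mapsto\textstyle\sum_jb_j\lambda_{v,j}.$$
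For $v\notin S$ we can take $C_v=P_v$, and $g_v-1$ also kills $H^2(K_v,T_B)$.
\end{lem}

\begin{proof}
By local duality, $H^2(K_v,T_B)$ is the module of $G_{K_v}$-coinvariants of $T_B(-1)$. So it is killed by the value at $X=\sigma_v^{-1}$ of $\det(1-X\Fr_v\mid T(-1))$. For $v\notin S$ this polynomial is $P_v$, and inertia acts on $T_B$ through $G_v$.

Let $v|\ell$, and let $Z$ be a bounded complex of finite free modules representing the cone of the map $\Lambda^{r_v}[-1]\to R\Gamma(K_v,T^*\otimes\Lambda)$ given by the $\lambda_{v,j}$. The kernel in question is a quotient of $H^0(Z\otimes B)$. Since $\bH_v/\varpi$ injects into $H^1(K_v,T^*\otimes\Lambda/\varpi)$, the remarks before the lemma show that $H^0$ of $Z$ vanishes over the residue field of $\Lambda_{(\varpi)}$. Thus the identity of $Z^0_{(\varpi)}$ has the form $\partial s+s\partial$, with $\partial$ the differential. Clearing denominators, we find an element of $\Lambda\setminus\varpi\Lambda$ which kills $H^0(Z\otimes B)$ for every $B$. We multiply the determinant above by it.
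\end{proof}

\subsection{The geometric condition}
The groups of the introduction are a special case of the general definition.

\begin{lem}\label{lem geometric}
Suppose that $V$ is de Rham at $v|\ell$. Let $\cL_v\subseteq\bH_v$ consist of the sequences whose images lie in $H^1_e(K_{v,j},V^*)$ for all $j$. Then $\bH_v/\cL_v$ has no $\varpi$-torsion, $r_v=\dim_L\mathrm{Fil}^0D_{\mathrm{dR}}(V|_{G_{K_v}})$, and the orthogonal complement of $\cL_v$ in $H^1(K_{v,j},V)$ is $H^1_g(K_{v,j},V)$.
\end{lem}

\begin{proof}
The first claim is clear. Let $\mathfrak t=D_{\mathrm{dR}}(V^*)/\mathrm{Fil}^0$, which is dual to $\mathrm{Fil}^0D_{\mathrm{dR}}(V)$. By \cite[\S3]{BK}, the space $H^1_e(K_{v,j},V^*)$ is the orthogonal complement of $H^1_g(K_{v,j},V)$, and it is the image of the exponential map on $K_{v,j}\otimes_{K_v}\mathfrak t$. The kernel of this map is a quotient of $D_{\mathrm{cris}}^{\varphi=1}$, so has $L$-dimension at most $d$.

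For $i$ large, the exponential is the connecting map of the tensor product of $V^*$ with the exact sequence of Banach representations
$$0\longrightarrow\Q_\ell\longrightarrow(t^{-i}B_{\mathrm{cris}}^+)^{\varphi=1}\longrightarrow t^{-i}B_{\mathrm{dR}}^+/B_{\mathrm{dR}}^+\longrightarrow0.$$
Choose an $\cO_{K_v}$-lattice $\mathfrak t_0\subseteq\mathfrak t$ and put $\mathfrak t_j=\cO_{K_{v,j}}\otimes_{\cO_{K_v}}\mathfrak t_0$. All the $\mathfrak t_j$ lie in the $W(\overline{\mathbf F}_\ell)$-span of $\mathfrak t_0$, which is bounded. By the open mapping theorem they lift to a single bounded $G_{K_v}$-stable subgroup of the middle term. After scaling $\mathfrak t_0$, it follows that $\exp(\mathfrak t_j)$ lies in the image of $H^1(K_{v,j},T^*)$ for all $j$. The trace maps $\mathfrak t_{j+1}\to\mathfrak t_j$ are onto and correspond to corestriction. By compactness, the image of $\cL_v$ therefore spans $H^1_e(K_{v,j},V^*)$. This proves the last claim.

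This image has $\cO$-rank $\ell^j\dim_L\mathfrak t+O(1)$. It also has rank $\ell^jr_v+O(1)$, since $\bH_v/(X^{\ell^j}-1)$ injects into $H^1(K_{v,j},T^*)$. Hence $r_v=\dim_L\mathfrak t$.
\end{proof}

\subsection{Frobenius elements at auxiliary primes}
When $\ell^i|e_\fq$, let $\kappa_\fq:\Gamma\to G_\fq\to\Z/\ell^i$ be the map with $g_\fq\mapsto1$. For a finite set $\Sigma$ of places, let $K_{\Sigma,i}$ be the field generated over $K(\mu_{\ell^i})$ by the $\ell^i$-th roots of the $\Sigma$-units of $K$.

\begin{lem}\label{lem kummer}
Let $\Sigma$ be a finite set of places and let $i\geq1$.
\begin{enumerate}
\item If $\fq\notin S\cup\Sigma$ splits completely in $K_{\Sigma,i}$, then $\ell^i|e_\fq$ and $\kappa_\fq$ vanishes on $G_{K_v}$ for all $v\in\Sigma$.
\item Let $v_0\in\Sigma$ be finite. Put $a=1$ if $v_0\notin S$, and $a=\#\GL_d(k)$ otherwise. There is a set of positive density of primes $\fq\in\sQ$ such that $\ell^i|e_\fq$, $\kappa_\fq(\sigma_{v_0})\in a(\Z/\ell^i)^\times$, and $\kappa_\fq(\sigma_v)=0$ for the other finite $v\in\Sigma$.
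\end{enumerate}
\end{lem}

\begin{proof}
If $\fq$ splits completely in $K_{\emptyset,i}$, then $G_\fq/\ell^i=(\cO_K/\fq)^\times/\ell^i$ has order $\ell^i$. The image of $\sigma_v^{h_K}$ in this group is the class of a generator of $v^{h_K}$. This gives (1).

As $\ell$ is odd, $K^\times/\ell^i$ injects into $K(\mu_{\ell^i})^\times/\ell^i$. So Kummer theory identifies $\mathrm{Gal}(K_{\Sigma,i}/K(\mu_{\ell^i}))$ with $\Hom(\cO_{K,\Sigma}^\times,\mu_{\ell^i})$. Choose $\eta\in G_{K(\mu_{\ell^i})}$ inducing $u\mapsto\zeta^{\mathrm{ord}_{v_0}(u)}$, with $\zeta$ of order $\ell^i$. If $v_0\notin S$ we can take $\eta$ in an inertia group at $v_0$. In both cases $\eta^a$ acts trivially on $\bar T$. The primes outside $S\cup\Sigma$ with Frobenius $\eta^a\tau$ in $K(\bar T)K_{\Sigma,i}$ satisfy (2).
\end{proof}

\section{Selmer modules}\label{sec selmer}

Until the end of Section \ref{sec patched norms} we fix a subset $\sQ'\subseteq\sQ$ whose complement in $\sQ$ has density zero. Let $\sZ'\subseteq\sZ$ consist of the ideals prime to $\sQ'$. The letter $\fu$ denotes a square-free product of primes in $\sQ'$. For $\fn\in\sZ'$ we have the compact local ring
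$$\Omega_\fn=\varprojlim_\fu\cO[G_{\fn\fu}].$$
By Lemma \ref{lem kummer}(2), each $\sigma_v$ has infinite order in $\Omega_\fn$. So $\Omega_\fn$ is a topologically free $\Lambda$-module through $X\mapsto\sigma_v^{-1}$, and
\begin{equation}\label{eq regular}
F(\sigma_v^{-1})\text{ is a non-zero-divisor in $\Omega_\fn$ for every non-zero }F\in\Lambda.
\end{equation}

\subsection{Presentations}
Let $\Phi_\fp$ be the matrix of $1-\sigma_\fp^{-1}\Fr_\fp$ on a basis of $T(-1)$, so that $\det\Phi_\fp=\cP_\fp$. Suppose that $M$ is finite, that $T_M$ is unramified outside a finite set $\Sigma\supseteq S$, and that $\Sigma'\supseteq\Sigma$ is finite. Since $G_\Sigma$ has $\ell$-cohomological dimension at most two, the localization sequence reads
\begin{multline}\label{eq localization}
0\to H^1(G_\Sigma,T_M)\to H^1(G_{\Sigma'},T_M)\to\bigoplus_{\fp\in\Sigma'\setminus\Sigma}\ker(\Phi_\fp\mid M^d)\\
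\to H^2(G_\Sigma,T_M)\to H^2(G_{\Sigma'},T_M)\to\bigoplus_{\fp\in\Sigma'\setminus\Sigma}\coker(\Phi_\fp\mid M^d)\to0.
\end{multline}
Let $\Pi_\fn$ be the Galois group of the maximal extension unramified outside $S$, $\fn$ and $\sQ'$. For a finite $\Omega_\fn$-module $M$ put
$$H^i_\fn(M)=H^i(\Pi_\fn,T_M),\qquad\Sel_\fn(M)=\{x\in H^1_\fn(M)\mid\langle x,\lambda_{v,j}\rangle_v=0\text{ for all }v,j\}.$$
The matrix $\Phi_\fq$ is invertible for $\fq\in\sQ'$. So if $M$ is an $\cO[G_{\fn\fu}]$-module, \eqref{eq localization} shows that $H^i_\fn(M)=H^i(G_\Sigma,T_M)$, where $\Sigma$ consists of $S$ and the primes dividing $\fn\fu$.

\begin{prop}\label{prop presentation}
There is a matrix $A_\fn$ over $\Omega_\fn$ whose kernel and cokernel on column vectors with entries in $M$ are $H^1_\fn(M)$ and $H^2_\fn(M)$, naturally in $M$. One can append one row for each $\lambda_{v,j}$, inducing $\langle-,\lambda_{v,j}\rangle_v$ on $H^1_\fn(M)$. The resulting matrix $\sA_\fn$ has size $h\times(h+r)$ for some $h$, and its kernel is $\Sel_\fn(M)$.
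\end{prop}

\begin{proof}
The continuous cochain complex of $T_M$ is $\Hom_{\mathrm{cts}}(F_\bullet,M)$, where $F_i=\Hom_\cO(T,\cO)\otimes\Omega_\fn[[\Pi_\fn^i]]$ is a projective profinite $\Omega_\fn$-module. Over a profinite local ring, such a complex is the sum of a contractible complex and a minimal one. The $i$-th term of the minimal complex is free of rank $\dim_kH^i_\fn(k)$. These ranks are finite, and vanish for $i\neq1,2$. This gives $A_\fn$. By the Euler characteristic formula, it has $\sum_{v|\infty}\dim H^0(K_v,V^*)$ more columns than rows.

The functor $H^1_\fn$ is represented by the quotient of the module of row vectors by the rows of $A_\fn$. By Yoneda's lemma, the natural map $\langle-,\lambda_{v,j}\rangle_v$ is evaluation at an element of this quotient. We lift it to a row vector.
\end{proof}

\subsection{Determinants}
Let $\cX_\fn$ be the quotient of $\Omega_\fn^{h+r}$ by the rows of $\sA_\fn$, so that $\Sel_\fn(M)=\Hom(\cX_\fn,M)$. For any $\Omega_\fn$-module $B$ put
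$$\bU_\fn(B)=\Hom_{\Omega_\fn}\left(\textstyle\bigwedge^r\cX_\fn,B\right).$$
Appending $r$ row vectors to $\sA_\fn$ and taking the determinant defines an element $z_\fn\in\bU_\fn(\Omega_\fn)$. Its values generate the ideal $\fF_\fn$ of $h\times h$ minors of $\sA_\fn$. We write $\cores:\bU_{\fn\fm}(\Omega_{\fn\fm})\to\bU_{\fn\fm}(\Omega_\fn)$ for the map induced by the projection.

\begin{lem}\label{lem determinants}
Let $\fn\fp$ and $\fn\fm$ lie in $\sZ'$.
\begin{enumerate}
\item For every $\Omega_\fn$-module $B$ we have $\bU_\fn(B)\subseteq\bU_{\fn\fp}(B)$, with equality if $\cP_\fp$ is injective on $B$.
\item We have $\bU_\fn(\Omega_\fn)=\varprojlim_\fu\cH(\fn\fu)$, compatibly with $\cores$. If all values of an element of $\bU_\fn(\Omega_\fn)$ vanish in $k[G_\fn]$, then its image in $\cH(\fn)$ is divisible by $\varpi$.
\item The values of $\cores(z_{\fn\fm})$ in $\Omega_\fn$ are divisible by $\prod_{\fp|\fm}\cP_\fp$.
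\item We have $\cP_\fp z_\fn\in\Omega_\fn\cdot\cores(z_{\fn\fp})$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The module $\cX'=\cX_{\fn\fp}\otimes\Omega_\fn$ represents $\Sel_{\fn\fp}$ on finite $\Omega_\fn$-modules. The residue map at $\fp$ in \eqref{eq localization} is given by a column $\partial=(\partial_1,\dots,\partial_d)$ of elements of $\cX'$, with $\Phi_\fp\partial=0$. Its kernel is $\Sel_\fn$. So $\cX_\fn=\cX'/\langle\partial_1,\dots,\partial_d\rangle$, and $\cP_\fp$ kills the $\partial_i$.

(2) Each $\lambda\in\cL_v$ defines an element of $\cX_\fn$. It is killed by $F(\sigma_v^{-1})$ for some $F\neq0$, by the choice of the $\lambda_{v,j}$. Let $\cX_\fn^\cL$ be the quotient of $\cX_\fn$ by all these elements. By \eqref{eq regular} we have $\bU_\fn(\Omega_\fn)=\Hom(\bigwedge^r\cX_\fn^\cL,\Omega_\fn)$.

Put $B=\cO[G_{\fn\fu}]$, so that $H(\fn\fu)=\Hom(\cX^\cL_\fn,B)$. Since $\Hom_B(-,B)\simeq\Hom_\cO(-,\cO)$, the map $\cX^\cL_\fn\to\Hom_B(H(\fn\fu),B)$ is onto. Since $L\otimes B$ is a product of fields, it follows that
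\begin{equation}\label{eq lattice}
\cH(\fn\fu)=\Hom\left(\textstyle\bigwedge^r\cX_\fn^\cL,\cO[G_{\fn\fu}]\right).
\end{equation}
Here $b_1\wedge\dots\wedge b_r$ sends $x_1\wedge\dots\wedge x_r$ to $\det(b_i(x_j))$. So corestriction is induced by the projection of group rings, and (2) follows.

(3) Let $M$ be a finite quotient ring of $\Omega_\fn$. The cokernel of $\sA_{\fn\fm}$ over $M$ surjects onto $H^2_{\fn\fm}(M)$, and hence onto $\bigoplus_{\fp|\fm}\coker(\Phi_\fp\mid M^d)$ by \eqref{eq localization}. Comparing Fitting ideals, we get $\fF_{\fn\fm}M\subseteq\prod_{\fp|\fm}\cP_\fp\cdot M$. Principal ideals of $\Omega_\fn$ are closed, so we may pass to the limit.

(4) Lifts of the given generators of $\cX_\fn$, together with the $\partial_i$, generate $\cX'$. They satisfy $h+d$ relations with matrix $\left[\begin{smallmatrix}\sA_\fn&*\\0&\Phi_\fp\end{smallmatrix}\right]$, whose determinant functional is $\pm\cP_\fp z_\fn$. We also have the presentation of $\cX'$ given by $\sA_{\fn\fp}$, whose determinant functional is $\cores(z_{\fn\fp})$. Adjoining a generator, together with a relation expressing it in terms of the old ones, changes a determinant functional only by a sign. So we may assume that the two generating sets agree. The first matrix of relations is then a square matrix times the second, which proves (4).
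\end{proof}

\section{Utilizing the auxiliary primes}

We now show that, after patching, $\fF_\fn$ has height at least two away from the zeros of the ideal
$$\fC_\fn=\prod_{v\in S,\ v\nmid\infty}\langle\cC_v\rangle\cdot\prod_{\fp|\fn}\langle\cP_\fp,g_\fp-1\rangle\subseteq\Omega_\fn.$$
We fix $\fn\in\sZ'$. In this section $D$ denotes a complete discrete valuation ring with uniformizer $\pi$ and finite residue field, equipped with a local map $\cO\to D$. It may have characteristic $\ell$. We write $\epsilon$ for a variable with $\epsilon^2=0$.

\subsection{An obstruction to lifting}\label{sec obstruction}
Let $B=D/\pi^N$ and let $\theta:\Omega_\fn\to B$ be an $\cO$-algebra map factoring through some $\cO[G_{\fn\fu}]$. Let $\Sigma$ consist of $S$ and the primes dividing $\fn\fu$. Put $W=T_B$ and $W^*=T_B^*$. As $B$ is self-injective, local and global duality apply to the pairing $\langle\ ,\ \rangle:W\times W^*\to B(1)$. Define the dual Selmer group
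$$Y=\left\{y\in H^1(G_\Sigma,W^*)\ \middle|\ y_v\in\textstyle\sum_jB\lambda_{v,j}\text{ for }v|\ell,\ \ y_v=0\text{ for the other }v\in\Sigma\right\}.$$
Fix $i\geq N$, so that $\ell^iB=0$. For $\fq\in\sQ'\setminus\Sigma$ with $\ell^i|e_\fq$, define
$$\theta_\fq:\Omega_\fn\longrightarrow B[\epsilon],\qquad[g]\mapsto\theta([g])(1+\epsilon\kappa_\fq(g)).$$
The next lemma uses the method of \cite[\S4]{Xu}, with inertia at an auxiliary prime in place of the cyclotomic variable.

\begin{lem}\label{lem obstruction}
Let $x\in\Sel_\fn(B)$ and $y\in Y$ satisfy $\pi^{N-1}x\neq0$ and $\pi^{N-1-a}y\neq0$, where $0\leq a<N$. Suppose that $\theta(g_{\fq_0})-1$ divides $\pi^b$ for some $\fq_0|\fu$. Then there are infinitely many $\fq\in\sQ'\setminus\Sigma$ with $\ell^i|e_\fq$ and the following property. If $I\subseteq B$ is an ideal, $\beta\in B$, and $\beta x\bmod I$ lifts to $\Sel_\fn((B/I)[\epsilon])$ for the module structure $\theta_\fq$, then $\pi^{a+3b}\beta\in I$.
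\end{lem}

\begin{proof}
Represent $x$ and $y$ by cocycles on $G_\Sigma$. As $\tau-1$ is invertible on $W^*$, we may assume that $y(\tau)=0$. Let $G'\subseteq G_K$ be the kernel of the action on $W\oplus W^*\oplus\mu_{\ell^i}$. Both cocycles restrict to homomorphisms on $G'$.

\emph{Step 1.} We find $g_1,g_2\in G'$ such that
$$\omega:=\langle x(g_2),y(g_1)\rangle-\langle x(g_1),y(g_2)\rangle\in B(1)\simeq B$$
divides $\pi^{a+3b}$. Let $U\subseteq W\oplus W^*$ be the $B$-span of the pairs $(x(g),y(g))$ for $g\in G'$. It is $G_K$-stable. By (H1) and Nakayama's lemma, $B[G_K]$ surjects onto $\mathrm{End}_B(W)$ and onto $\mathrm{End}_B(W^*)$. So the two projections of $U$ are $\pi^{a_1}W$ and $\pi^{a_2}W^*$, for some $0\leq a_1,a_2\leq N$.

Put $u=\theta(g_{\fq_0})$. An element $\iota$ of inertia at $\fq_0$ lifting $g_{\fq_0}$ acts on $W$, $W^*$, $\mu_{\ell^i}$ by the scalars $u^{-1}$, $u$, $1$. It is therefore central in $G_K/G'$. By Sah's lemma $u-1$, and hence $\pi^b$, kills $H^1(G_K/G',W\oplus W^*)$. The classes $\pi^{N-a_1}x$ and $\pi^{N-a_2}y$ vanish on $G'$, so $a_1\leq b$ and $a_2\leq a+b$. Moreover
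$$U\supseteq(\iota-u)U=(u^{-1}-u)\pi^{a_1}W\oplus0,$$
and $u+1$ is a unit. Hence the ideal generated by all the $\omega$ contains $\pi^{a+3b}$. The ideals of $B$ are totally ordered, so one pair $g_1,g_2$ suffices.

\emph{Step 2.} We choose $\fq$. All local invariants of $x\cup y$ vanish: on $\Sigma$ by the definitions of $\Sel_\fn$ and $Y$, and elsewhere because both classes are unramified. By the Hasse principle for the Brauer group, $x\cup y=dw$ for a continuous cochain $w:G_K\to B(1)$. That is,
$$w(gg')=w(g)+gw(g')-\langle x(g),gy(g')\rangle.$$
Let $\gamma=g_1g_2g_1^{-1}g_2^{-1}$. Then $x(\gamma)=0$ and $y(\gamma)=0$, and applying $w$ to $g_1g_2=\gamma g_2g_1$ gives $w(\gamma)=\omega$. On the closed subgroup generated by $\tau$, the cocycle $y$ vanishes and so $w$ is a homomorphism. As this subgroup has pro-order prime to $\ell$, we get $w(\tau)=0$. Hence
\begin{equation}\label{eq values}
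y(\gamma\tau)=0,\qquad w(\gamma\tau)=\omega.
\end{equation}
Let $K'/K$ be a finite Galois extension, containing the fixed field of $G'$, through which $x,y,w$ factor. Let $\Sigma'$ consist of $\Sigma$ and the places ramified in $K'$. By Chebotarev's theorem, a set of primes $\fq\notin\Sigma'$ of positive density has Frobenius $\gamma\tau$ in $K'K_{\Sigma',i}$. Both $\gamma$ and $\tau$ act trivially on $K_{\Sigma',i}$, the former because this field is abelian over $K(\mu_{\ell^i})$. By Lemma \ref{lem kummer}(1), we have $\ell^i|e_\fq$, and $\kappa=\kappa_\fq$ vanishes on $G_{K_v}$ for $v\in\Sigma'$. Also $\gamma\tau$ acts on $\bar T$ as $\tau$, so $\fq\in\sQ$. Infinitely many of these primes lie in $\sQ'$.

\emph{Step 3.} We work modulo $I$. Represent a lift of $\beta x$ by a cocycle $\beta x+\epsilon x'$ on $G_{\Sigma\cup\{\fq\}}$. The cocycle condition says that $dx'=\beta\kappa\cup x$. Therefore
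$$\nu=x'\cup y+\beta\kappa\cup w$$
is a $2$-cocycle with values in $(B/I)(1)$. We compute its local invariants.

If $v\notin\Sigma'\cup\{\fq\}$, then all the cochains are unramified at $v$, and $\inv_v\nu=0$. If $v\in\Sigma'$, then $\kappa$ vanishes on $G_{K_v}$, so $x'$ is a local cocycle and $\nu=x'\cup y$ there. For $v\notin\Sigma$ both factors are unramified. For $v\in\Sigma$ not above $\ell$ we have $y_v=0$. For $v|\ell$, the coefficient of $\epsilon$ in $\langle\beta x+\epsilon x',\lambda_{v,j}\rangle_v=0$ gives $\langle x',\lambda_{v,j}\rangle_v=0$. In each case $\inv_v\nu=0$.

By global reciprocity, $\inv_\fq\nu=0$ as well. By \eqref{eq values}, $y$ vanishes on a decomposition group at $\fq$, and $w$ restricts there to the unramified homomorphism taking Frobenius to $\omega$. Since $\kappa$ is totally ramified of order $\ell^i$, local class field theory shows that $\inv_\fq\nu=\beta\inv_\fq(\kappa\cup w)$ is a unit multiple of $\beta\omega$. So $\beta\omega\in I$.
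\end{proof}

\subsection{Patching}
Fix a non-principal ultrafilter $\mathfrak U$ on the positive integers.

\begin{defn}
A \emph{tower} of size $s$ consists, for each $i\geq1$, of distinct primes $\fq_{i,1},\dots,\fq_{i,s}\in\sQ'$ with $\ell^i|e_{\fq_{i,j}}$. An \emph{extension} of it is a tower obtained by appending further sequences of primes.
\end{defn}

Given a tower, let $\Delta\simeq\Z_\ell^s$ have basis $\delta_1,\dots,\delta_s$, written multiplicatively, and put $R=\cO[[\Delta]]$. Let
$$\phi_i:\Omega_\fn\longrightarrow\cO[G_\fn\times\Delta/\Delta^{\ell^i}]$$
be the continuous $\cO[G_\fn]$-algebra map which sends $g_{\fq_{i,j}}$ to $\delta_j$, and $g_\fq$ to $1$ for the other $\fq\in\sQ'$. For $\alpha\in\Omega_\fn$ and an open ideal $I\subseteq R[G_\fn]$, the element $\phi_i(\alpha)\bmod I$ is defined for large $i$, and is constant on a set belonging to $\mathfrak U$. These constants define an $\cO[G_\fn]$-algebra map
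$$\phi:\Omega_\fn\longrightarrow R[G_\fn].$$
It need not be continuous. However, it sends group elements into $G_\fn\times\Delta$, and it commutes with forming power series in finitely many of them, because each $\phi_i$ does. It is compatible with the projections as $\fn$ varies. Setting $\delta_{s+1}=\delta_{s+2}=\dots=1$ in an extension recovers $\phi$, and setting all $\delta_j=1$ recovers the projection $\Omega_\fn\to\cO[G_\fn]$.

Let $\gamma_v\in\Delta$ be the component of $\phi(\sigma_v)$. We say that the tower \emph{separates} a finite set of finite places outside $\sQ'$ if $s\geq2$, the corresponding $\gamma_v$ are independent over $\Z_\ell$, and those with $v\notin S$ are part of a basis of $\Delta$. Such towers exist by Lemma \ref{lem kummer}(2), using one sequence for each place, and their extensions are again separating.

\begin{prop}\label{prop no lift}
Fix a tower. Let $\xi:R[G_\fn]\to D$ be a local $\cO$-algebra map with $\xi(\delta_j)\neq1$ for some $j$, and put $\theta=\xi\phi$. Suppose that $\theta(\fC_\fn)\neq0$ and $\theta(\fF_\fn)=0$, and let $x\in D^{h+r}$ be a non-zero vector killed by $\theta(\sA_\fn)$. Then there is an extension of size $s+1$, with patching map $\phi'$, which has the following property. If $\xi'$ extends $\xi$ by $\delta_{s+1}\mapsto1+\epsilon$, then no non-zero multiple of $x$ lifts to a vector in $D[\epsilon]^{h+r}$ killed by $\xi'\phi'(\sA_\fn)$.
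\end{prop}

\begin{proof}
We may assume that $x$ is not divisible by $\pi$. Choose $\alpha\in\fC_\fn$ with $\theta(\alpha)\neq0$. Let $a_0$ and $b$ be the valuations of $\theta(\alpha)$ and $\xi(\delta_j)-1$. Let $N_i$ be the largest $N\leq i$ such that $\theta_i=\xi\phi_i$ is defined modulo $\pi^N$ and agrees there with $\theta$ on $\alpha$ and on the entries of $\sA_\fn$. Then $N_i\to\infty$ along $\mathfrak U$.

We use the notation of Section \ref{sec obstruction} for $\theta_i$, with $N=N_i$ and $\fu=\prod_j\fq_{i,j}$. The vector $x$ gives a class in $\Sel_\fn(B)$ not killed by $\pi^{N-1}$. We claim that there is a constant $a$, independent of $i$, such that $Y$ is not killed by $\pi^{N-1-a}$ whenever $N>a$.

Suppose first that the cokernel of $\theta(A_\fn)$ is not torsion. Then $H^2(G_\Sigma,W)$ is not killed by $\pi^{N-1}$. By Lemma \ref{lem annihilator}, $\pi^{a_0}$ kills $H^2(K_v,W)$ for all $v\in\Sigma$. So the locally trivial subgroup of $H^2(G_\Sigma,W)$ is not killed by $\pi^{N-1-a_0}$. By Poitou-Tate duality, the same holds for the locally trivial subgroup of $H^1(G_\Sigma,W^*)$, which lies in $Y$.

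Otherwise the cokernel of $\theta(A_\fn)$ is killed by some $\pi^{a_1}$. The cokernel of $\theta(\sA_\fn)$ is not torsion, because $\theta(\fF_\fn)=0$. Over $B$ we have the exact sequence
$$H^1(G_\Sigma,W)\xrightarrow{\ (\langle-,\lambda_{v,j}\rangle_v)\ }\bigoplus_{v|\ell}B^{r_v}\longrightarrow\coker\theta_i(\sA_\fn)\longrightarrow\coker\theta_i(A_\fn).$$
So the cokernel of the first map is not killed by $\pi^{N-1-a_1}$. By duality there is a vector $(b_{v,j})$, not killed by $\pi^{N-1-a_1}$, which is orthogonal to the image of that map. By the Poitou-Tate sequence, some $y\in Y$ has $y_v=\sum_jb_{v,j}\lambda_{v,j}$ for all $v|\ell$. By Lemma \ref{lem annihilator}, it is not killed by $\pi^{N-1-a_1-a_0}$. This proves the claim.

When $N_i>a$, choose $\fq_{i,s+1}$ by Lemma \ref{lem obstruction}. For the other $i$, choose any prime allowed by the definition of a tower. Suppose that $\beta x$ lifts as in the statement, and let $N'\geq1$. For all $i$ in a set belonging to $\mathfrak U$, we have $N_i>\max(a,N')$, and the matrices $(\theta_i)_{\fq_{i,s+1}}(\sA_\fn)$ and $\xi'\phi'(\sA_\fn)$ agree modulo $\pi^{N'}$. Lemma \ref{lem obstruction} then gives $\pi^{a+3b}\beta\in\pi^{N'}D$. Since $N'$ is arbitrary, $\beta=0$.
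\end{proof}

\subsection{Vanishing in codimension one}

\begin{thm}\label{thm height two}
Take a tower which separates the finite places of $S$ and the primes dividing $\fn$. It has an extension such that, for this extension and all further ones, every prime ideal of $R[G_\fn]$ of height at most one which contains $\phi(\fF_\fn)$ also contains $\phi(\fC_\fn)$.
\end{thm}

\begin{proof}
Let $\cO'$ be the ring of integers of a finite extension of $L$ containing the values of all characters $\chi$ of $G_\fn$, and put $R'=\cO'[[\Delta]]$. Each prime of $R[G_\fn]$ of height at most one is the preimage of such a prime of $R'$ under some $\chi$. As the conclusion is to be stable under extension, we may treat the characters one at a time. Fix $\chi$, and write $\sA$ and $\fC$ for the images of $\sA_\fn$ and $\fC_\fn$ under $\chi\phi$. We have $\fC\neq0$, since $C_v\notin\varpi\Lambda$ and $\gamma_v\neq1$. The augmentation ideal $I_\Delta\subseteq R'$ has height $s\geq2$.

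We will use the following specializations. Let $\fP\subseteq R'$ be a prime of height at most one, and $J\not\subseteq\fP$ an ideal. Some prime with one-dimensional quotient contains $\fP$ but not $J$. Normalizing this quotient gives a local map $\xi:R'\to D$ with $\xi(\fP)=0$ and $\xi(J)\neq0$.

The generic rank $\rho$ of $\sA$ cannot decrease under extension. Pass to an extension for which it is maximal, and suppose that $\rho<h$. Let $\mu$ be a non-zero $\rho\times\rho$ minor, choose $\xi$ with $\xi(\mu I_\Delta\fC)\neq0$, and let $x\neq0$ be killed by $\xi(\sA)$. In every extension the minors of size $\rho+1$ still vanish. So over $\mathrm{Frac}(D)[\epsilon]$ the matrix $\xi'\phi'(\sA_\fn)$ is equivalent to $\left[\begin{smallmatrix}1_\rho&0\\0&0\end{smallmatrix}\right]$, and a non-zero multiple of $x$ lifts to its kernel over $D[\epsilon]$. This contradicts Proposition \ref{prop no lift}. Hence $\rho=h$.

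Let $f\neq0$ be the greatest common divisor of the $h\times h$ minors, in the factorial ring $R'$. If $f'$ is the corresponding element for an extension, then the specialization of $f'$ to $R'$ divides $f$. Non-units specialize to non-units, so $f'$ has at most as many prime factors as $f$, counted with multiplicity. Pass to an extension for which this number is minimal. All further extensions are minimal too, and $f'$ then specializes to a unit multiple of $f$.

It remains to see that every prime factor $f_1$ of $f$ divides $\fC$. Suppose not, and choose a maximal minor $\mu$ with $f_1\nmid\mu/f$. As $r\geq1$, we can choose $h+1$ columns containing those of $\mu$. Their signed maximal minors, divided by $f$ and completed by zeros, form a vector $\mathbf x$ with $\sA\mathbf x=0$. Choose $\xi$ with $\xi(f_1)=0$ and $\xi((\mu/f)I_\Delta\fC)\neq0$. Then Proposition \ref{prop no lift} applies to $x=\xi(\mathbf x)\neq0$. But in any extension the same columns give a vector $\mathbf x'$, and $\xi'(\mathbf x')$ lifts a unit multiple of $x$. This is a contradiction.
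\end{proof}

\section{Local factors}

\subsection{Norms of patched classes}\label{sec patched norms}
Let $\fn\fm\in\sZ'$. We call a tower \emph{adapted} to $(\fn,\fm)$ if it separates the finite places of $S$ and the primes dividing $\fn\fm$, and satisfies the conclusion of Theorem \ref{thm height two} for $\fn\fb$, for every $\fb|\fm$. By that theorem, one tower can be adapted to any finite number of pairs. Let $\cC$ be the product of the $\cC_v$ over the finite $v\in S$ and the primes $v|\fn$.

\begin{prop}\label{prop norms}
Take a tower adapted to $(\fn,\fm)$, and let $b\in\bU_{\fn\fm}(\Omega_{\fn\fm})$. For every value $\alpha\in\Omega_\fn$ of $\cores(b)$ we have
$$\phi(\alpha)\in\prod_{\fp|\fm}\left\langle e_\fp,\phi(\cP_\fp)\right\rangle\cdot R[G_\fn][1/\phi(\cC)].$$
\end{prop}

\begin{proof}
For $\fa\fb|\fm$, consider the $\Omega_{\fn\fa\fb}$-algebra
$$B_{\fa,\fb}=R[G_{\fn\fa\fb}][1/\phi(\cC)]\big/\langle N_\fp:\fp|\fb\rangle.$$
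For $\fd|\fa$, multiplication by $N_{\fa/\fd}$ is an injection $B_{\fd,\fb}\to B_{\fa,\fb}$. We claim that
\begin{equation}\label{eq generation}
\bU_{\fn\fa\fb}(B_{\fa,\fb})=\sum_{\fd|\fa}B_{\fa,\fb}\cdot N_{\fa/\fd}\,z_{\fn\fd\fb}.
\end{equation}
We use induction on the number of primes dividing $\fa$.

Suppose that $\fa=1$. The ring $B=B_{1,\fb}$ is a localization of a finite free $R$-algebra, so it is Cohen-Macaulay. Let $\fP$ be a prime of $B$ of height at most one. Its preimages in $R[G_{\fn\fb}]$ and in $R$ have the same height. Suppose that $\fP$ contains $g_\fp-1$ for some $\fp|\fb$. Since $N_\fp=0$, it contains $e_\fp$, and so $\fP\cap R=\varpi R$. Then $\phi(\cP_\fp)\equiv P_\fp(\gamma_\fp^{-1})\not\equiv0$ modulo $\fP$. It follows that $\fP$ never contains $\phi(\fC_{\fn\fb})$, and hence does not contain $\phi(\fF_{\fn\fb})$.

Thus the open set $U\subseteq\mathrm{Spec}\,B$ on which $\phi(\fF_{\fn\fb})$ is the unit ideal has complement of codimension at least two. So the ring of functions on $U$ is $B$. On $U$ the module $\cX_{\fn\fb}\otimes B$ is locally free of rank $r$, and $z_{\fn\fb}$ trivializes its determinant. Therefore $\bU_{\fn\fb}(B)=Bz_{\fn\fb}$.

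Now let $\fp|\fa$. We have an exact sequence
$$0\longrightarrow\bU_{\fn\fa\fb}(B_{\fa/\fp,\fb})\xrightarrow{\ N_\fp\ }\bU_{\fn\fa\fb}(B_{\fa,\fb})\longrightarrow\bU_{\fn\fa\fb}(B_{\fa/\fp,\fb\fp}).$$
The element $\phi(\cP_\fp)$ is a non-zero-divisor in $B_{\fa/\fp,\fb}$, as one checks character by character using $\gamma_\fp\neq1$. So the first term is $\bU_{\fn\fa\fb/\fp}(B_{\fa/\fp,\fb})$, by Lemma \ref{lem determinants}(1). By induction, its image is generated by the terms of \eqref{eq generation} with $\fp\nmid\fd$. Also by induction, the last module is generated by the images of the terms with $\fp|\fd$. This proves \eqref{eq generation}.

Apply \eqref{eq generation} to $\phi\circ b$, with $\fa=\fm$ and $\fb=1$, and project to $B_{1,1}$. The generator indexed by $\fd$ becomes $e_{\fm/\fd}\cores(z_{\fn\fd})$. By Lemma \ref{lem determinants}(3), its values are divisible by $e_{\fm/\fd}\prod_{\fp|\fd}\phi(\cP_\fp)$.
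\end{proof}

\subsection{Optimality}

\begin{thm}\label{thm optimal}
Let $\mathbf c$ be a family with non-degenerate local factors $(Q_\fp)$, and suppose that $c_\fn\notin\varpi\cH(\fn)$ for some $\fn\in\sZ$. Call $\fm\in\sZ$ \emph{exceptional} if $\fI_\fm(\mathbf c)\not\subseteq\fJ_\fm$.
\begin{enumerate}
\item Any set of pairwise coprime exceptional ideals, all prime to $\fn$, has fewer than $[K(\fn):K]$ elements.
\item There is a finite set of primes $S_0$, which is empty if $\fn=1$, such that $\fI_\fm(\mathbf c)\subseteq\fJ_\fm$ for all $\fm$ prime to $S_0$. Equality holds if in addition $Q_\fp=P_\fp$ for all $\fp|\fm$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\fm_1,\dots,\fm_t$ be as in (1), and choose $F_j\in\fI_{\fm_j}(\mathbf c)\setminus\fJ_{\fm_j}$. Put $\fm=\fm_1\cdots\fm_t$. Let $\sQ'$ consist of the $\fq\in\sQ$ with $\fq\nmid\fn\fm$ and $Q_\fq(1)\in\cO^\times$. The classes
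$$\tilde c_\fu=\prod_{\fq|\fu}Q_\fq(\sigma_\fq^{-1})^{-1}\cdot c_{\fn\fu}$$
are compatible under corestriction, so they define $\tilde c\in\bU_\fn(\Omega_\fn)$. For each $j$, the sets
$$\left\{b\in\cH(\fn\fm_j\fu)\ \middle|\ \cores(b)=F_j\left((\sigma_\fp^{-1})_{\fp|\fm_j}\right)\tilde c_\fu\right\}$$
are non-empty and compact, and form an inverse system in $\fu$. Hence there is $b_j\in\bU_{\fn\fm_j}(\Omega_{\fn\fm_j})$ with $\cores(b_j)=F_j((\sigma_\fp^{-1})_\fp)\,\tilde c$.

Choose a tower which separates the finite places of $S$ and the primes dividing $\fn\fm$, and which is adapted to each $(\fn,\fm_j)$. Then
$$G_\fn\times\Delta=G_\fn\times\Delta'\times\prod_{\fp|\fm}\phi(\sigma_\fp)^{\Z_\ell}$$
for a direct factor $\Delta'$ of $\Delta$. Setting $X_\fp=\phi(\sigma_\fp)^{-1}$, we can therefore write
$$\mathcal R:=R[G_\fn]=\cO[G_\fn][[\Delta']][[X_\fp-1:\fp|\fm]].$$
This ring is flat over each $\Lambda_{\fm_j}$. Let $\alpha$ be a value of $\tilde c$. By Proposition \ref{prop norms}, we have $\phi(\cC)^N\phi(\alpha)F_j\in\fJ_{\fm_j}\mathcal R$ for some $N$. As $F_j\notin\fJ_{\fm_j}$, the ideal $(\fJ_{\fm_j}:F_j)$ lies in the maximal ideal $\mathfrak M_j$ of $\Lambda_{\fm_j}$. By flatness,
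$$\phi(\cC)^N\phi(\alpha)\in(\fJ_{\fm_j}\mathcal R:F_j)=(\fJ_{\fm_j}:F_j)\mathcal R\subseteq\mathfrak M_j\mathcal R.$$

The quotient $\mathcal R/\mathfrak M_j\mathcal R$ is a power series ring over the local Artin ring $k[G_\fn]$, so its zero-divisors are nilpotent. Its reduced quotient is $k[[\Delta_j]]$, where $\Delta_j=\Delta/\prod_{\fp|\fm_j}\gamma_\fp^{\Z_\ell}$ is torsion-free. The image of $\phi(\cC)$ there is $\prod_vC_v(\gamma_v^{-1})$. This is non-zero, because $C_v\notin\varpi\Lambda$ and $\gamma_v\neq1$ in $\Delta_j$. We conclude that
$$\phi(\alpha)\in\mathfrak M_j\mathcal R=\langle\varpi,\ X_\fp-1:\fp|\fm_j\rangle\qquad\text{for }j=1,\dots,t.$$
The $\fm_j$ are pairwise coprime, so every monomial in the $X_\fp-1$ occurring in $\phi(\alpha)\bmod\varpi$ has degree at least $t$. Now set $\delta_1=\dots=\delta_s=1$. This sends each $X_\fp$ into $G_\fn$. So the image of $\alpha$ in $k[G_\fn]$ lies in the $t$-th power of the augmentation ideal. If $t\geq\#G_\fn$ this power is zero, and then $c_\fn\in\varpi\cH(\fn)$ by Lemma \ref{lem determinants}(2). This proves (1).

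For (2), take a maximal set $\fm_1,\dots,\fm_t$ as in (1), and let $S_0$ consist of the primes dividing $\fn\fm_1\cdots\fm_t$. No ideal prime to $S_0$ is exceptional. Finally, let $\fm$ be any ideal with $Q_\fp=P_\fp$ for all $\fp|\fm$. Let $\fn'$ be prime to $\fm$ and let $\fd|\fm$. By \eqref{eq lattice}, with $\sQ'$ chosen prime to $\fn'\fm$, composing $c_{\fn'\fd}$ with $N_{\fm/\fd}:\cO[G_{\fn'\fd}]\to\cO[G_{\fn'\fm}]$ gives an element of $\cH(\fn'\fm)$. Its corestriction is $e_{\fm/\fd}\prod_{\fp|\fd}\cP_\fp\cdot c_{\fn'}$. Hence $\fJ_\fm\subseteq\fI_\fm(\mathbf c)$.
\end{proof}

\subsection{The converse theorem}

\begin{thm}\label{thm converse}
Let $(Q_\fp)$ be non-degenerate. There is a non-zero family with local factors $(Q_\fp)$ if and only if $Q_\fp\in\langle e_\fp,P_\fp\rangle\subseteq\Lambda$ for all but finitely many $\fp$.
\end{thm}

\begin{proof}
Let $\mathbf c$ be a non-zero family. The modules $\cH(\fn)$ are finite free over $\cO$, so after dividing by a power of $\varpi$ we may apply Theorem \ref{thm optimal}. As $Q_\fp\in\fI_\fp(\mathbf c)$, the condition is necessary.

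For the other direction, let $\sQ'$ consist of the $\fq\in\sQ$ with $Q_\fq(1)\in\cO^\times$. By Theorem \ref{thm height two}, applied to the zero ideal of $R$, we have $z_1\neq0$. In the spirit of \cite{BS}, we first construct $w_\fn\in\bU_\fn(\Omega_\fn)$, for $\fn\in\sZ'$, with
\begin{equation}\label{eq euler}
w_1=z_1,\qquad\cores(w_{\fn\fp})=\cP_\fp w_\fn.
\end{equation}
Enumerate the primes of $\sZ'$ as $\fp_1,\fp_2,\dots$ and put $\fn_j=\fp_1\cdots\fp_j$. By Lemma \ref{lem determinants}(4), we can inductively choose multiples $w_{\fn_j}$ of $z_{\fn_j}$ with $\cores(w_{\fn_{j+1}})=\cP_{\fp_{j+1}}w_{\fn_j}$. For $\fn|\fn_j$, put
$$w_\fn=\cores(w_{\fn_j})\Big/\prod_{\fp|\fn_j/\fn}\cP_\fp.$$
By \eqref{eq regular} and parts (1) and (3) of Lemma \ref{lem determinants}, this is a well-defined element of $\bU_\fn(\Omega_\fn)$. Cancelling non-zero-divisors shows that it is independent of $j$ and satisfies \eqref{eq euler}.

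For $\fp\in\sZ'$ write $Q_\fp=\alpha_\fp P_\fp+\beta_\fp e_\fp$ with $\alpha_\fp\in\Lambda$. We can take $\beta_\fp\in\Lambda$ outside a finite set $S_1$, and $\beta_\fp\in e_\fp^{-1}\Lambda$ for $\fp\in S_1$. Put $e=\prod_{\fp\in S_1}e_\fp$ and
$$w'_\fn=e\sum_{\fd|\fn}\ \prod_{\fp|\fd}\alpha_\fp(\sigma_\fp^{-1})\prod_{\fp|\fn/\fd}\beta_\fp(\sigma_\fp^{-1})\cdot N_{\fn/\fd}\,w_\fd\in\bU_\fn(\Omega_\fn).$$
In $\cores(w'_{\fn\fp})$, the terms with $\fp|\fd$ contribute $\alpha_\fp(\sigma_\fp^{-1})\cP_\fp w'_\fn$, and the others contribute $\beta_\fp(\sigma_\fp^{-1})e_\fp w'_\fn$. So $\cores(w'_{\fn\fp})=Q_\fp(\sigma_\fp^{-1})w'_\fn$. Finally, let $c_{\fn\fu}$ be $\prod_{\fq|\fu}Q_\fq(\sigma_\fq^{-1})$ times the image of $w'_\fn$ in $\cH(\fn\fu)$. This is a family with local factors $(Q_\fp)$. It is non-zero, since $w'_1=ez_1\neq0$ and the $Q_\fq(\sigma_\fq^{-1})$ are units.
\end{proof}

Theorems \ref{intro A} and \ref{intro B} are the case $K=\Q$ and $r=1$, with the local condition of Lemma \ref{lem geometric}.

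\begin{rem}
Exceptional primes do occur. By Theorem \ref{thm converse}, there is a non-zero family with $Q_\fp=1$ on any prescribed finite set and $Q_\fp=P_\fp$ elsewhere. So the finite set in Theorem \ref{thm optimal} cannot be removed.
\end{rem}

\section{Asai-Flach norm relations}\label{sec asai}

Let $E$ be a real quadratic field and $\mathbf f$ a Hilbert cuspidal eigenform for $E$, whose weights $k_1,k_2\geq2$ have the same parity. We take $L$ large enough that the two-dimensional representation $\rho_{\mathbf f}$ of $G_E$ is defined over it. Write $\rho_{\mathbf f}'$ for its conjugate by the non-trivial automorphism of $E$. We use the following big image condition.
\begin{enumerate}
\item[(BI)] The image of $\bar\rho_{\mathbf f}\times\bar\rho_{\mathbf f}'$ contains a conjugate of $\mathrm{SL}_2(\mathbf F_\ell)\times\mathrm{SL}_2(\mathbf F_\ell)$.
\end{enumerate}
Let $\rho_{\mathbf f}^{\mathrm{As}}$ be the Asai representation, normalized as in \cite{LLZ,GroAs}. Its restriction to $G_E$ is a Tate twist of $\rho_{\mathbf f}\otimes\rho_{\mathbf f}'$. It is de Rham at $\ell$, and its Hodge filtration jumps at $0$, $k_1-1$, $k_2-1$ and $k_1+k_2-2$. Put $P_p^{\mathrm{As}}(\mathbf f,X)=\det(1-X\Fr_p^{-1}\mid\rho_{\mathbf f}^{\mathrm{As}})$. For $0\leq j\leq\min(k_1,k_2)-2$, let $T$ be a stable lattice in $V=(\rho_{\mathbf f}^{\mathrm{As}})^\vee(-j)$. Then
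$$P_p(X)=P_p^{\mathrm{As}}(\mathbf f,p^{-1-j}X).$$

The Asai-Flach classes were constructed in \cite{LLZ}, and their tame norm relations at all unramified primes were established in \cite{Grossi,GroAs}. For $S$ large enough, they are classes in $H^1(\Q(\mu_n),T)$, unramified outside $S$ and $n$, which satisfy the norm relations with local factors $P_p$. Being motivic, they lie in $H^1_g$ above $\ell$. We write $\mathbf{AF}$ for the Euler system of their corestrictions to the fields $\Q(n)$.

\begin{thm}\label{thm asai}
Suppose that $\ell\geq5$ and that \textup{(BI)} holds, and use the local condition $H^1_g$ at $\ell$.
\begin{enumerate}
\item The hypotheses \textup{(H1)} and \textup{(H2)} hold, and the core rank is one. So a non-zero family in the groups $H(n)$ with given non-degenerate local factors $(Q_p)$ exists if and only if $Q_p\in\langle p-1,P_p^{\mathrm{As}}(\mathbf f,p^{-1-j}X)\rangle$ for all but finitely many $p$.
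\item Suppose that $\mathbf{AF}$ is non-zero, and divide it by the largest possible power of $\varpi$. Then, for all $m$ prime to a finite set,
$$\fI_m(\mathbf{AF})=\prod_{p|m}\left\langle p-1,P_p^{\mathrm{As}}(\mathbf f,p^{-1-j}X_p)\right\rangle.$$
If the class over $\Q$ is not divisible by $\varpi$, this holds for all $m$ prime to $S$.
\end{enumerate}
\end{thm}

\begin{proof}
The group $\mathrm{SL}_2(\mathbf F_\ell)^2$ is perfect, so it lies in the image of the commutator subgroup of $G_E$. That subgroup fixes $\mu_{\ell^\infty}$. The tensor product of the two standard representations of $\mathrm{SL}_2(\mathbf F_\ell)^2$ is absolutely irreducible, and $(-1,1)$ acts on it as $-1$. This gives (H1) and (H2).

Complex conjugation lies in $G_E$, and both $\rho_{\mathbf f}$ and $\rho_{\mathbf f}'$ are odd. So $\dim V^-=2$. The Hodge filtration of $V$ jumps at $j$, $j+1-k_1$, $j+1-k_2$ and $j+2-k_1-k_2$, and only the first of these is non-negative. By Lemma \ref{lem geometric}, the core rank is $2-1=1$. Now apply Theorems \ref{thm converse} and \ref{thm optimal}.
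\end{proof}

\begin{rem}
We do not prove that $\mathbf{AF}$ is non-zero; for results in this direction see \cite{GLZ}. The proof above also applies to the twist of $T$ by a Dirichlet character $\chi$. This replaces $P_p(X)$ by $P_p(\chi(p)X)$, and so treats the other components of the cohomology of the full cyclotomic fields.
\end{rem}

\begin{rem}
The motivic classes of \cite{LLZRS,LSZ4,HJS,LSZ} are also constructed for twists at which $H^1_g$ has core rank one. Theorem \ref{thm optimal} applies to them whenever they are non-zero and (H1) and (H2) hold. For $\mathrm{GU}(2,1)$ the base field $K$ is imaginary quadratic, and we need $\ell\nmid h_K$. A family which is only defined on a set of primes of density one can be extended by zero, with $Q_\fp=0$ at the remaining primes, and it stays non-degenerate.
\end{rem}

\end{document}
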